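\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the weighted asymptotic expansion\\ for the fractional diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ishige, Kawakami and Michihisa proved that the solution of
$$
\partial_t u+(-\Delta)^{\frac{\theta}{2}}u=0\quad\mbox{in}\quad{\bf R}^N\times(0,\infty),
\qquad
u(\cdot,0)\in L_K:=L^1({\bf R}^N,(1+|x|)^K\,dx),
$$
with $0<\theta<2$ and $K\ge 0$, has an asymptotic expansion whose remainder is controlled in $L_K$,
although the solution itself may leave this space.
We give a short proof of their theorem.
We write the fundamental solution as an average of Gauss kernels
and estimate the remainder before taking the average.
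No estimate on the spatial decay of the fundamental solution or of its derivatives is needed.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The subject of this paper is the large time behavior of the solution to
\begin{equation}
\label{eq:1.1}
\partial_t u+(-\Delta)^{\frac{\theta}{2}}u=0\quad\mbox{in}\quad{\bf R}^N\times(0,\infty),
\qquad
u(x,0)=\varphi(x)\quad\mbox{in}\quad{\bf R}^N,
\end{equation}
where $N\ge 1$, $0<\theta<2$ and $\varphi\in L_K:=L^1({\bf R}^N,(1+|x|)^K\,dx)$ for a real number $K\ge 0$.
By the solution we mean the convolution $S_\theta(t)\varphi:=G_\theta(\cdot,t)*\varphi$ with the kernel
\begin{equation}
\label{eq:1.2}
G_\theta(x,t):=(2\pi)^{-N}\int_{{\bf R}^N}e^{ix\cdot\xi}e^{-t|\xi|^\theta}\,d\xi.
\end{equation}

For the heat equation, Duoandikoetxea and Zuazua~\cite{DZ} used the Taylor formula
to expand the solution in derivatives of the Gauss kernel, with the moments of $\varphi$ as coefficients.
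Since that kernel decreases rapidly, every term of the expansion belongs to $L_K$.
For expansions in $L_K$ and their applications, see \cite{IIK} and \cite{IK01}.

In the fractional case the leading term is a multiple of $G_\theta$
(see \cite{V}, and \cite{CL} and \cite{IMS} for lattices and metric measure spaces).
This term does not belong to $L_K$ when $K\ge\theta$, unless it vanishes,
so a weighted estimate of the remainder has to come from cancellation.
Ishige, Kawakami and Kobayashi~\cite{IKK} treated the case $K<\theta$,
and Ishige, Kawakami and Michihisa~\cite[Theorem~1.1]{IKM} covered all $K\ge 0$.
The proof in \cite{IKM} starts from the pointwise estimates
\begin{equation}
\label{eq:1.3}
|(\partial_x^\alpha G_\theta)(x,1)|\le C_\alpha(1+|x|)^{-N-\theta-|\alpha|}
\end{equation}
for derivatives of all orders, which are quoted from \cite{BJ} and \cite{BK}.
It compares Taylor remainders of $G_\theta(x-y,t)$ of two different orders,
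and divides the integrals first at $|x|=2|y|$ and then at $|y|=R^{1/\theta}$,
with $R=t$ and $R=\epsilon t$.
Ishige and Kawakami~\cite[Lemma~3.2]{IK02} later reached weighted $L^q$ norms by the same scheme.
We know of no other proof that covers $K\ge\theta$.
\vspace{5pt}

Our aim is to prove the whole of \cite[Theorem~1.1]{IKM}
without \eqref{eq:1.3}, with a single Taylor remainder and with no division of the integral in $x$.

The notation follows \cite{IK02} and \cite{IKM}.
We write $[K]$ for the integer part of $K$, ${\bf M}:=({\bf N}\cup\{0\})^N$ for the set of multi-indices,
and ${\bf M}_K:=\{\alpha\in{\bf M}:|\alpha|\le K\}$.
The symbol $\nabla^j$ stands for the family of all $\partial_x^\gamma$ with $|\gamma|=j$,
and $\|\cdot\|_q$ for the norm of $L^q({\bf R}^N)$. Put
$$
|||f|||_{q,\ell}:=\big\|\,|\cdot|^\ell f\big\|_q,\qquad
|||f|||_\ell:=|||f|||_{1,\ell},\qquad
g_{\alpha,\theta}:=\frac{(-1)^{|\alpha|}}{\alpha!}\partial_x^\alpha G_\theta.
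$$
The theorem of Ishige, Kawakami and Michihisa reads as follows.

\begin{theorem}
\label{Theorem:1.1}
Fix $N\ge 1$, $0<\theta<2$, $K\ge 0$ and an integer $j\ge 0$.
Given $\varphi\in L_K$, consider the remainder
\begin{equation}
\label{eq:1.4}
v(x,t):=[S_\theta(t)\varphi](x)
-\sum_{|\alpha|\le K}\bigg[\int_{{\bf R}^N}y^\alpha\varphi(y)\,dy\bigg]g_{\alpha,\theta}(x,t).
\end{equation}
At every time $t>0$ it satisfies
\begin{equation}
\label{eq:1.5}
(\nabla^jv)(t)\in L_K,\qquad
\int_{{\bf R}^N}x^\beta(\nabla^jv)(x,t)\,dx=0\quad\mbox{for all $\beta\in{\bf M}_K$},
\end{equation}
and it decays in the following way.
\begin{itemize}
\item[{\rm (a)}]
With a constant $C=C(N,\theta,j,K)$, for all $t>0$, $1\le q\le\infty$ and $0\le\ell\le K$,
$$
t^{\frac{N}{\theta}(1-\frac{1}{q})}\|(\nabla^jv)(t)\|_q
+t^{-\frac{\ell}{\theta}}|||(\nabla^jv)(t)|||_\ell
\le Ct^{-\frac{K+j}{\theta}}|||\varphi|||_K.
$$
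\item[{\rm (b)}]
For all such $q$ and $\ell$, the left-hand side in {\rm (a)} is $o(t^{-\frac{K+j}{\theta}})$ as $t\to\infty$.
\end{itemize}
\end{theorem}

We obtain (a) and (b) together from one stronger inequality. Set
$$
\omega(s):=\min\{1,s\}^{[K]+1-K},\qquad s\ge 0,
$$
and note that the exponent lies in $(0,1]$. We show that, with $C=C(N,\theta,j,K)$,
\begin{equation}
\label{eq:1.6}
t^{\frac{N}{\theta}(1-\frac{1}{q})+\frac{K+j-\ell}{\theta}}|||(\nabla^jv)(t)|||_{q,\ell}
\le C\int_{{\bf R}^N}\omega\big(t^{-\frac{1}{\theta}}|y|\big)|y|^K|\varphi(y)|\,dy
\end{equation}
for all $t>0$, $1\le q\le\infty$ and $0\le\ell\le K$.

The idea is as follows.
The kernel $G_\theta(\cdot,t)$ is an average of Gauss kernels of widths $\lambda\in(0,\infty)$,
and its slow decay is caused by the large widths.
For the Gauss kernel of width $\lambda$, however, scaling shows that
the norm $|||\cdot|||_{q,\ell}$ of the remainder is $O(\lambda^{-p})$,
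with an exponent $p$ which is nonnegative because $\ell\le K$.
Large widths therefore do no harm to the remainder.
Small widths require only that the averaging measure have finite negative moments,
and this takes one integration.

\begin{remark}
\label{Remark:1.1}
{\rm (i)} The representation by Gauss kernels is Bochner's subordination {\rm\cite{B}},
which is also a standard route to kernel estimates such as \eqref{eq:1.3}
{\rm(}see {\rm\cite{BJ}} and {\rm\cite{IMS})}.
The device of integrating a semigroup estimate against the law of the subordinator is known as well.
It was used for Harnack inequalities in {\rm\cite{DS}} and {\rm\cite{GRW}},
for gradient estimates in {\rm\cite[Section~2]{W}},
and for rates of convergence to equilibrium in {\rm\cite{DSS}}.
\newline
{\rm (ii)} Writing $v$ as the integral of a Taylor remainder goes back to {\rm\cite{DZ}}
and is also the first step in {\rm\cite{IKM}}.
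Both lemmas below are standard in substance.
What we add is the observation that together they give Theorem~{\rm\ref{Theorem:1.1}} for every $K$,
with no difference between $K<\theta$ and $K\ge\theta$.
\end{remark}

Section~2 contains the two lemmas and the proof of Theorem~\ref{Theorem:1.1},
followed by a remark on time derivatives.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{Theorem:1.1}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Apart from basic facts on integration and the Fourier transform,
we use only the Bernstein theorem (see \cite[Theorem~1.4]{SSV}):
\begin{itemize}
\item[({\bf B})]
If $h\in C^\infty(0,\infty)$ and $(-1)^nh^{(n)}\ge 0$ for $n=0,1,2,\dots$,
then there is a nonnegative Borel measure $\eta$ on $[0,\infty)$ such that
$h(z)=\int_{[0,\infty)}e^{-zs}\,d\eta(s)$ for $z>0$.
\end{itemize}
Let $\Phi(x):=(4\pi)^{-N/2}e^{-|x|^2/4}$.
Throughout this section $\lambda$ abbreviates $rt^{1/\theta}$.
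The first lemma is the subordination formula.

\begin{lemma}
\label{Lemma:2.1}
There is a probability measure $\mu$ on $(0,\infty)$, depending only on $\theta$, such that
\begin{align}
\label{eq:2.1}
 & \int_0^\infty r^{-p}\,d\mu(r)<\infty\quad\mbox{for all $p\ge 0$},\\
\label{eq:2.2}
 & (\partial_x^\alpha G_\theta)(x,t)
=\int_0^\infty\lambda^{-N-|\alpha|}(\partial_x^\alpha\Phi)(x/\lambda)\,d\mu(r)
\quad\mbox{for all $\alpha\in{\bf M}$, $x\in{\bf R}^N$, $t>0$}.
\end{align}
\end{lemma}
{\bf Proof.}
The function $h(z):=\exp(-z^{\theta/2})$ satisfies $-h'=bh$ with $b(z):=\frac{\theta}{2}z^{\theta/2-1}$.
As $\theta<2$, we have $(-1)^nb^{(n)}\ge 0$ for all $n$,
so the Leibniz rule and induction give $(-1)^nh^{(n)}\ge 0$ for all $n$.
Since $h(+0)=1$ and $h(\infty)=0$, the measure $\eta$ in ({\bf B}) has mass one and no atom at $0$.
Its image $\mu$ under $s\mapsto r=\sqrt{s}$ satisfies
\begin{equation}
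\label{eq:2.3}
e^{-\rho^\theta}=\int_0^\infty e^{-r^2\rho^2}\,d\mu(r),\qquad\rho\ge 0.
\end{equation}
For $p>0$, integrating \eqref{eq:2.3} against $\rho^{p-1}\,d\rho$ gives
$$
\int_0^\infty r^{-p}\,d\mu(r)\int_0^\infty\rho^{p-1}e^{-\rho^2}\,d\rho
=\int_0^\infty\rho^{p-1}e^{-\rho^\theta}\,d\rho<\infty,
$$
which proves \eqref{eq:2.1}.
To get \eqref{eq:2.2}, put $\rho=t^{1/\theta}|\xi|$ in \eqref{eq:2.3},
multiply by $(2\pi)^{-N}(i\xi)^\alpha e^{ix\cdot\xi}$ and integrate in $\xi$,
recalling that $e^{-\lambda^2|\xi|^2}$ is the Fourier transform of $\lambda^{-N}\Phi(\cdot/\lambda)$.
The Fubini theorem applies because $|\xi|^{|\alpha|}e^{-t|\xi|^\theta}$ is integrable.
$\Box$
\vspace{5pt}

The second lemma concerns one rapidly decreasing function and involves neither $\theta$ nor $t$.

\begin{lemma}
\label{Lemma:2.2}
For a Schwartz function $f$ on ${\bf R}^N$ and $y\in{\bf R}^N$, put
\begin{equation}
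\label{eq:2.4}
[R_yf](x):=f(x-y)-\sum_{|\alpha|\le K}\frac{(-y)^\alpha}{\alpha!}(\partial_x^\alpha f)(x).
\end{equation}
\begin{itemize}
\item[{\rm (a)}]
$|||R_yf|||_{q,\ell}\le C|y|^K\omega(|y|)$ for $1\le q\le\infty$ and $0\le\ell\le K$, where $C=C(N,K,f)$.
\item[{\rm (b)}]
$\displaystyle\int_{{\bf R}^N}x^\beta[R_yf](x)\,dx=0$ for $\beta\in{\bf M}_K$.
\end{itemize}
\end{lemma}
{\bf Proof.}
Let $k:=[K]$. From $|x+z|^\ell\le(1+|x|)^K(1+|z|)^K$ and $\|\cdot\|_q\le\|\cdot\|_1+\|\cdot\|_\infty$ we get
\begin{equation}
\label{eq:2.5}
|||(\partial_x^\alpha f)(\cdot-z)|||_{q,\ell}\le C(1+|z|)^K,
\qquad z\in{\bf R}^N,\quad|\alpha|\le k+1,
\end{equation}
with $C=C(N,K,f)$.
If $|y|\ge 1$, then \eqref{eq:2.5} bounds the norm of each term in \eqref{eq:2.4} by $C|y|^K$.
If $|y|<1$, then \eqref{eq:2.5} and the Taylor formula
$$
[R_yf](x)=(k+1)\sum_{|\alpha|=k+1}\frac{(-y)^\alpha}{\alpha!}
\int_0^1(1-\tau)^k(\partial_x^\alpha f)(x-\tau y)\,d\tau
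$$
give $|||R_yf|||_{q,\ell}\le C|y|^{k+1}$. This proves (a).

The Fourier transform of the Schwartz function $R_yf$ is
$$
\bigg(e^{-iy\cdot\xi}-\sum_{n=0}^k\frac{(-iy\cdot\xi)^n}{n!}\bigg)\hat{f}(\xi)
=O(|\xi|^{k+1})\quad\mbox{as}\quad\xi\to 0.
$$
Its derivatives of order at most $k$ therefore vanish at $\xi=0$, which is (b).
$\Box$
\vspace{8pt}

\noindent
{\bf Proof of Theorem~\ref{Theorem:1.1}.}
Fix $\gamma\in{\bf M}$ with $|\gamma|=j$, and let $f:=\partial_x^\gamma\Phi$.
By \eqref{eq:1.2} all derivatives of $G_\theta(\cdot,t)$ are bounded,
so we may differentiate \eqref{eq:1.4} under the integral sign.
Inserting \eqref{eq:2.2}, we find
\begin{equation}
\label{eq:2.6}
\begin{split}
(\partial_x^\gamma v)(x,t)
 & =\int_{{\bf R}^N}\bigg[(\partial_x^\gamma G_\theta)(x-y,t)
-\sum_{|\alpha|\le K}\frac{(-y)^\alpha}{\alpha!}(\partial_x^{\alpha+\gamma}G_\theta)(x,t)\bigg]\varphi(y)\,dy\\
 & =\int_{{\bf R}^N}\int_0^\infty\lambda^{-N-j}[R_{y/\lambda}f](x/\lambda)\,\varphi(y)\,d\mu(r)\,dy.
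\end{split}
\end{equation}
Let $1\le q\le\infty$ and $0\le\ell\le K$. Then
$$
p:=N\Big(1-\frac{1}{q}\Big)+K+j-\ell\quad\mbox{satisfies}\quad 0\le p\le N+K+j.
$$
We apply the Minkowski inequality to \eqref{eq:2.6}, rescale $x$, and use Lemma~\ref{Lemma:2.2}~(a).
Since $\omega(s/r)\le\max\{1,r^{-1}\}\,\omega(s)$, the result is
\begin{equation}
\label{eq:2.7}
\begin{split}
|||(\partial_x^\gamma v)(t)|||_{q,\ell}
 & \le\int_{{\bf R}^N}\int_0^\infty
\lambda^{-N-j+\frac{N}{q}+\ell}\,|||R_{y/\lambda}f|||_{q,\ell}\,|\varphi(y)|\,d\mu(r)\,dy\\
 & \le C\int_{{\bf R}^N}\int_0^\infty\lambda^{-p}\,\omega(|y|/\lambda)\,|y|^K|\varphi(y)|\,d\mu(r)\,dy\\
 & \le Ct^{-\frac{p}{\theta}}\int_0^\infty\big(1+r^{-(N+K+j+1)}\big)\,d\mu(r)
\int_{{\bf R}^N}\omega\big(t^{-\frac{1}{\theta}}|y|\big)|y|^K|\varphi(y)|\,dy.
\end{split}
\end{equation}
The integral in $r$ is finite by \eqref{eq:2.1}, so \eqref{eq:1.6} holds with $C=C(N,\theta,j,K)$.

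Now use \eqref{eq:1.6} with the pairs of indices $(q,0)$ and $(1,\ell)$.
As $\omega\le 1$, we obtain assertion~(a), and in particular $(\nabla^jv)(t)\in L_K$.
As $\omega(s)\to 0$ for $s\to 0$, dominated convergence gives assertion~(b).

Finally, multiply \eqref{eq:2.6} by $x^\beta$ with $\beta\in{\bf M}_K$ and integrate in $x$.
The triple integral converges absolutely,
because the right-hand side of the first line of \eqref{eq:2.7} is finite for $q=1$ and $\ell=|\beta|$.
We may thus integrate in $x$ first, and this gives zero by Lemma~\ref{Lemma:2.2}~(b).
Hence \eqref{eq:1.5} holds, and the theorem is proved.
$\Box$

\begin{remark}
\label{Remark:2.1}
The same proof covers time derivatives. Define Schwartz functions by $\Phi_0:=\Phi$ and
$\Phi_{m+1}:=-(m+N/\theta)\Phi_m-\theta^{-1}x\cdot\nabla\Phi_m$.
By \eqref{eq:2.1} we may differentiate \eqref{eq:2.2} under the integral sign, which yields
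$$
t^m(\partial_t^m\partial_x^\alpha G_\theta)(x,t)
=\int_0^\infty\lambda^{-N-|\alpha|}(\partial_x^\alpha\Phi_m)(x/\lambda)\,d\mu(r).
$$
Taking $f:=\partial_x^\gamma\Phi_m$ above, we obtain \eqref{eq:1.5} and \eqref{eq:1.6}
for $t^m\partial_t^mv$ in place of $v$, with $C$ depending also on $m$.
This contains assertions~{\rm (b)} and {\rm (c)} of {\rm\cite[Lemma~3.2]{IK02}}.
\end{remark}

\end{document}
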